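\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{The Sparse Poisson Means Model via Fractional Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of \cite{AW} on detecting a sparse Poisson mixture, covering both the detection boundaries and the tests that attain them. The information bounds all come from one moment of the likelihood ratio, of order $t\in(1,2]$, which is available in closed form. They need no truncation and no tail estimate, and the regimes of large and small means differ only in the choice of $t$. The same closed form, combined with H\"older's inequality, gives the lower bound on Poisson tails that makes the higher criticism optimal.

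\medskip
\noindent{\em Keywords:} Sparse Poisson means model, detection boundary, fractional moments, Hellinger distance, higher criticism, Bonferroni's method.
\end{abstract}

\section{Introduction}

A basic question about a long list of counts is whether a few of them depart from their nominal rates. Let $P_\lambda$ be the Poisson distribution with mean $\lambda$, with $P_0$ the point mass at $0$. In the model of \cite{AW}, the counts $X_1,\dots,X_n$ are independent and
\begin{equation}\label{model}
X_i\sim(1-\eps)P_{\lambda_i}+\frac\eps2P_{\lambda_i'}+\frac\eps2P_{\lambda_i''},
\qquad \lambda_i'=\lambda_i+\Delta_i,\quad \lambda_i''=\max(0,\lambda_i-\Delta_i).
\end{equation}
The null means $\lambda_i\ge1$ are known. They may vary with $i$ and $n$, as may the effects $\Delta_i>0$. The hypotheses are
\begin{equation}\label{problem}
H_0:\eps=0\quad\text{versus}\quad H_1:\eps=n^{-\beta},\qquad \beta\in(0,1)\text{ fixed}.
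\end{equation}

The main result of \cite{AW} consists of three detection boundaries, each with a test that attains it. For $\beta<1/2$, the boundary is that of the normal means model and the chi-squared test attains it. For $\beta>1/2$ and large means,
\begin{equation}\label{large}
\min_i\lambda_i\gg\log n,
\end{equation}
it is the curve of \cite{Ing} and \cite{DJ}, and the higher criticism attains it. For $\beta>1/2$ and small means,
\begin{equation}\label{small}
\max_i\lambda_i\ll\log n,
\end{equation}
it takes another form, and Bonferroni's method attains it. We prove all of this, under the original assumptions and for the original statistics.

The longest part of the original proof is the pair of information bounds for $\beta>1/2$. They are obtained by the truncated second moment method \citep{Ing,BI}, with one truncation under \eqref{large} and another under \eqref{small}, and each calls for tail estimates and a case analysis. The most economical alternative we know of is due to \cite{CW}, who work with the Hellinger distance. They find its exponent from uniform asymptotics of the log-likelihood ratio and then optimize over the sample space. This approach was extended by \cite{Dit}, and by \cite{Kot}, who starts from a large deviation principle for the log-likelihood ratio. These three papers treat identically distributed observations. \cite{Kip} allows different distributions and covers the case \eqref{large}, through moderate deviations of P-values and truncated moments of the likelihood ratio.

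We take from \cite{CW} the reduction to the Hellinger distance, whose integrand behaves like $\min(|y|,y^2)$. We then skip the asymptotic evaluation of that distance by using
\[
\min(|y|,y^2)\le|y|^t,\qquad 1\le t\le2.
\]
What remains is the sum of an exponential series, and a good choice of $t$ loses nothing. Moments of order between $1$ and $2$ are a familiar device elsewhere. They appear in the inequality of \cite{vBE}, in laws of large numbers for sums of random exponentials \citep{BBM,MP}, and in the soft-covering exponent of \cite{YC}. We are not aware of their earlier use to derive these detection boundaries. (A moment of order above $1$ appears in \cite{Kot}, but as a tail condition.) For the tests we keep the strategy of \cite{DJ} and \cite{AW}, including the place where the higher criticism is evaluated, and simplify the estimates.

Section~\ref{sec:bounds} states the information bounds and Section~\ref{sec:tests} the matching results for the tests. Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:one} treats one-sided alternatives, and Section~\ref{sec:disc} is a brief discussion.

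\section{Information Bounds}\label{sec:bounds}

The risk of a test is the sum of its two error probabilities. A test is called asymptotically powerful if its risk tends to $0$ as $n\to\infty$, and asymptotically powerless if its risk tends to $1$. Every statement below concerns the problem \eqref{problem} in the model \eqref{model}.

\subsection{Dense Regime}

For $\beta<1/2$, fix $s\in\mathbb R$ and set
\begin{equation}\label{dense}
\Delta_i=n^s\sqrt{\lambda_i},\qquad \rho_{\rm dense}(\beta)=\frac\beta2-\frac14.
\end{equation}

\begin{prp}\label{prp:dense}
Assume $\beta<1/2$ and \eqref{dense}. If $s<\rho_{\rm dense}(\beta)$, every test is asymptotically powerless.
\end{prp}

\subsection{Sparse Regime}

For $\beta>1/2$ and large means, fix $r\in(0,1)$ and set
\begin{equation}\label{sparse}
\Delta_i=\sqrt{2r\lambda_i\log n},\qquad
\rho_{\rm sparse}(\beta)=\begin{cases}\beta-1/2,&1/2<\beta\le3/4,\\ (1-\sqrt{1-\beta})^2,&3/4<\beta<1.\end{cases}
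\end{equation}

\begin{prp}\label{prp:large}
Assume $\beta>1/2$, \eqref{large} and \eqref{sparse}. If $r<\rho_{\rm sparse}(\beta)$, every test is asymptotically powerless.
\end{prp}

For small means, fix $\gamma>0$ and set instead
\begin{equation}\label{gamma}
\lambda_i'=\lambda_i^{1-\gamma}(\log n)^\gamma,\qquad\lambda_i''=0.
\end{equation}

\begin{prp}\label{prp:small}
Assume $\beta>1/2$, \eqref{small} and \eqref{gamma}. If $\gamma<\beta$, every test is asymptotically powerless.
\end{prp}

\section{Tests}\label{sec:tests}

The statistics in this section are those of \cite{AW}. We write $\P_0,\E_0,\Var_0$ under $H_0$ and $\P_1,\E_1,\Var_1$ under $H_1$, and we let $Z_i=(X_i-\lambda_i)/\sqrt{\lambda_i}$.

\subsection{The chi-squared test}

Pearson's statistic is $D=\sum_iZ_i^2$.

\begin{prp}\label{prp:chi}
Assume $\beta<1/2$ and \eqref{dense}. If $s>\rho_{\rm dense}(\beta)$, rejecting when $D>n+\sqrt n\log n$ is asymptotically powerful.
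\end{prp}

\subsection{The max test}

The statistic $M=\max_i|Z_i|$ attains the boundary in \eqref{sparse} when $\beta\ge3/4$.

\begin{prp}\label{prp:max}
Assume \eqref{large} and \eqref{sparse}. If $r>(1-\sqrt{1-\beta})^2$, rejecting when $M>b\sqrt{2\log n}$ is asymptotically powerful for every fixed $b>1$ close enough to $1$.
\end{prp}

\subsection{The higher criticism test}

Put $K_i(z)=\P_0(|Z_i|>z)$, $\sigma^2(z)=\sum_iK_i(z)(1-K_i(z))$ and $N(z)=\#\{i:|Z_i|>z\}$. The statistic is
\[
T^\star=\sup_{z\in\cZ_n}\frac{N(z)-\E_0N(z)}{\sigma(z)},\qquad
\cZ_n=\{z\in\mathbb N:\sigma^2(z)\ge\log n\}.
\]

\begin{prp}\label{prp:hc}
Assume $\beta>1/2$, \eqref{large} and \eqref{sparse}. If $r>\rho_{\rm sparse}(\beta)$, rejecting when $T^\star>2\sqrt{\log n}$ is asymptotically powerful.
\end{prp}

\subsection{Multiple testing: Bonferroni}

The $i$th P-value is $p_i=G_i(X_i)$, where $G_i(x)=\P_0(|X_i-\lambda_i|\ge|x-\lambda_i|)$.

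\begin{prp}\label{prp:bonf}
Assume $\beta>1/2$, \eqref{small} and \eqref{gamma}. If $\gamma>\beta$, rejecting when $\min_ip_i\le1/(n\log n)$ is asymptotically powerful.
\end{prp}

\section{Proofs}\label{sec:proofs}

All asymptotic notation is uniform in $i$, and $n$ is taken large enough where needed. We write $\wedge$ for the minimum and $\vee$ for the maximum.

\subsection{Preliminaries}

For $\mu>0$, $\nu\ge0$ and $t\ge1$, summing the exponential series gives
\begin{equation}\label{R}
R_t(\nu,\mu):=\sum_{x\ge0}P_\nu(x)^tP_\mu(x)^{1-t}=\exp\big(\nu^t\mu^{1-t}-t\nu+(t-1)\mu\big).
\end{equation}
The first lemma turns this formula into information bounds. Let
\[
L_i=\frac{P_{\lambda_i'}(X_i)+P_{\lambda_i''}(X_i)}{2P_{\lambda_i}(X_i)}.
\]

\begin{lem}\label{lem:risk}
For any $t\in[1,2]$, the risk of every test is within $\sqrt{B_t}$ of $1$, where
\[
B_t:=\eps^t\sum_i\E_0|L_i-1|^t\ \le\ \eps^t\sum_i\big[1+R_t(\lambda_i',\lambda_i)\vee R_t(\lambda_i'',\lambda_i)\big].
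\]
\end{lem}

\begin{proof}
The likelihood ratio is $\Lambda=\prod_i(1+Y_i)$ with $Y_i=\eps(L_i-1)$. Under $H_0$ the $Y_i$ are independent and centered. For $y\ge-1$ we have $(\sqrt{1+y}-1)^2\le|y|\wedge y^2\le|y|^t$, so
\[
h_i:=2-2\E_0\sqrt{1+Y_i}=\E_0\big(\sqrt{1+Y_i}-1\big)^2\le\eps^t\E_0|L_i-1|^t.
\]
The risk of a test differs from $1$ by at most the total variation distance $\frac12\E_0|\Lambda-1|$. By Cauchy--Schwarz and $\E_0(\sqrt\Lambda+1)^2\le4$,
\[
\big(\tfrac12\E_0|\Lambda-1|\big)^2\le\E_0(\sqrt\Lambda-1)^2=2-2\prod_i(1-h_i/2)\le\sum_ih_i\le B_t.
\]
The upper bound on $B_t$ follows from $|L_i-1|^t\le1+L_i^t$ and the convexity of $x\mapsto x^t$.
\end{proof}

The rest of this subsection concerns large means. Assume \eqref{large}, and put $w=\sqrt{2\log n}$ and $\lambda_i(a)=\lambda_i+aw\sqrt{\lambda_i}$. Then $\lambda_i(a)\sim\lambda_i$ for fixed $a\in\mathbb R$, and under \eqref{sparse} the non-null means are $\lambda_i(\pm\sqrt r)$. Fix $a,c\in\mathbb R$ and $t>1$, and take $\mu=\lambda_i(a)$ and $\nu=\lambda_i(c)$ in \eqref{R}. With $u=\nu/\mu-1\to0$, the exponent there is $\mu[(1+u)^t-1-tu]=(\frac12t(t-1)+o(1))\mu u^2$. Since $\mu u^2=((c-a)^2+o(1))w^2$,
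\begin{equation}\label{Rlarge}
R_t(\lambda_i(c),\lambda_i(a))=n^{t(t-1)(c-a)^2+o(1)}.
\end{equation}

The tests need one tail estimate. Its lower bound comes from \eqref{Rlarge} by the usual change of measure for R\'enyi divergences \citep[see][]{vEH}, which is H\"older's inequality.

\begin{lem}\label{lem:tail}
Assume \eqref{large}. Fix $0\le a<b$ and let $z=(b+o(1))w$. Then
\[
P_{\lambda_i(a)}(Z_i>z)\ge n^{-(b-a)^2+o(1)}\qquad\text{and}\qquad K_i(z)=n^{-b^2+o(1)}.
\]
\end{lem}

\begin{proof}
Fix $c>b$ and $t>1$, and let $\mu=\lambda_i(a)$, $\nu=\lambda_i(c)$ and $A=\{Z_i>z\}$. Under $P_\nu$, the variable $Z_i$ has mean $cw$ and variance $1+o(1)$, so $P_\nu(A)\to1$ by Chebyshev's inequality. H\"older's inequality gives
\[
P_\nu(A)^t\le R_t(\nu,\mu)\,P_\mu(A)^{t-1},
\]
and so $P_\mu(A)\ge n^{-t(c-a)^2+o(1)}$ by \eqref{Rlarge}. As $t>1$ and $c>b$ are arbitrary, the first claim follows. Its case $a=0$ bounds $K_i(z)$ from below. For the upper bound, $z/\sqrt{\lambda_i}\to0$ gives
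\[
\log\E_0e^{\pm zZ_i}=\lambda_i\big(e^{\pm z/\sqrt{\lambda_i}}-1\mp z/\sqrt{\lambda_i}\big)\sim z^2/2,
\]
so $K_i(z)\le2e^{-(1+o(1))z^2/2}=n^{-b^2+o(1)}$ by Markov's inequality.
\end{proof}

Finally, $\rho_{\rm sparse}$ is an increasing bijection from $(1/2,1)$ onto $(0,1)$. Its inverse $\beta^\star(r)$ equals $1/2+r$ for $r\le1/4$ and $2\sqrt r-r$ for $r\ge1/4$. In both cases, substitution shows that
\begin{equation}\label{star}
\beta^\star(r)=\frac1t+(t-1)r=\frac{1+b^2}2-(b-\sqrt r)^2\qquad\text{at}\quad t=2\wedge\frac1{\sqrt r},\quad b=t\sqrt r.
\end{equation}

\subsection{Proof of Proposition~\ref{prp:dense}}

Take $t=2$. Since $s<0$ and $\lambda_i\ge1$, we have $\lambda_i''=\lambda_i-\Delta_i$. The exponential series gives $\sum_xP_\mu(x)P_\nu(x)/P_\lambda(x)=e^{(\mu-\lambda)(\nu-\lambda)/\lambda}$, so $\E_0L_i^2=\cosh(n^{2s})$. (This computation is as in \cite{AW}.) Thus
\[
B_2=n\eps^2\big(\cosh(n^{2s})-1\big)\le n^{1-2\beta+4s}\to0,
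\]
and Lemma~\ref{lem:risk} applies. \qed

\subsection{Proof of Proposition~\ref{prp:large}}

The hypothesis is $\beta>\beta^\star(r)$. Take $t=2\wedge r^{-1/2}$. By \eqref{Rlarge} and \eqref{star},
\[
B_t\le n^{1-\beta t+t(t-1)r+o(1)}=n^{t(\beta^\star(r)-\beta)+o(1)}\to0,
\]
and Lemma~\ref{lem:risk} applies. \qed

\subsection{Proof of Proposition~\ref{prp:small}}

Take $t$ with $1/\beta<t<2\wedge(1/\gamma)$. By \eqref{R}, both $\log R_t(\lambda_i',\lambda_i)$ and $\log R_t(0,\lambda_i)$ are at most
\[
(\lambda_i')^t\lambda_i^{1-t}+\lambda_i=\lambda_i^{1-\gamma t}(\log n)^{\gamma t}+\lambda_i=o(\log n),
\]
because $\gamma t<1$ and $\lambda_i=o(\log n)$. Thus $B_t\le n^{1-\beta t+o(1)}\to0$, and Lemma~\ref{lem:risk} applies. \qed

\subsection{Proof of Proposition~\ref{prp:chi}}

Let $d=n^s$. If $X_i\sim P_\mu$, then
\[
\E Z_i^2=\frac{\mu+(\mu-\lambda_i)^2}{\lambda_i},\qquad
\E Z_i^4\le8\,\frac{3\mu^2+\mu+(\mu-\lambda_i)^4}{\lambda_i^2}.
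\]
Hence $\E_0D=n$ and $\Var_0D=O(n)$, and Chebyshev's inequality controls the type I error. Since $\lambda_i'+\lambda_i''\ge2\lambda_i$,
\[
m:=\E_1D-n\ge n\eps d^2/2\gg\sqrt n\log n.
\]
Both non-null means lie within $d\sqrt{\lambda_i}$ of $\lambda_i\ge1$, so $\Var_1D=O(n+n\eps d^4)$. The type II error is therefore at most $4\Var_1(D)/m^2=O(n/m^2+1/(n\eps))\to0$. \qed

\subsection{Proof of Proposition~\ref{prp:max}}

The hypothesis is $(1-\sqrt r)^2<1-\beta$. Take any $b>1$ with $(b-\sqrt r)^2<1-\beta$. By Lemma~\ref{lem:tail}, $\P_0(M>bw)\le n^{1-b^2+o(1)}\to0$, while by independence
\[
\P_1(M\le bw)\le\prod_i\Big(1-\frac\eps2P_{\lambda_i'}(Z_i>bw)\Big)\le\exp\big(-n^{1-\beta-(b-\sqrt r)^2+o(1)}\big)\to0.\tag*{\qed}
\]

\subsection{Proof of Proposition~\ref{prp:hc}}

{\bf Under the null.} For $z\ge2w$, Lemma~\ref{lem:tail} gives $\sigma^2(z)\le\sum_iK_i(2w)=n^{-3+o(1)}$. So $T^\star$ is a maximum of at most $2w+1$ variables with mean $0$ and variance $1$. By Chebyshev's inequality,
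\[
\P_0\big(T^\star>2\sqrt{\log n}\big)\le\frac{2w+1}{4\log n}\to0.
\]

\noindent{\bf Under the alternative.} The hypothesis is $\beta<\beta^\star(r)$. The value of $b$ in \eqref{star} lies in $(\sqrt r,1]$. Decreasing it slightly, we get $b\in(\sqrt r,1)$ with
\[
\delta:=\frac{1+b^2}2-(b-\sqrt r)^2-\beta>0.
\]
Let $z=\lfloor bw\rfloor$, $N=N(z)$ and $\sigma=\sigma(z)$. By Lemma~\ref{lem:tail}, $\E_0N\sim\sigma^2=n^{1-b^2+o(1)}$, so $z\in\cZ_n$. By the same lemma and $(b-\sqrt r)^2<b^2$,
\[
m:=\E_1N-\E_0N\ge\eps\sum_i\Big[\frac12P_{\lambda_i'}(Z_i>z)-K_i(z)\Big]\ge n^{1-\beta-(b-\sqrt r)^2+o(1)}=n^{\delta+o(1)}\sigma.
\]
In particular $m/2>2\sigma\sqrt{\log n}$. As $N$ is a sum of independent indicators, $\Var_1N\le\E_1N\le2\sigma^2+m$. By Chebyshev's inequality,
\[
\P_1\big(T^\star\le2\sqrt{\log n}\big)\le\P_1(N\le\E_1N-m/2)\le\frac{4(2\sigma^2+m)}{m^2}\to0.\tag*{\qed}
\]

\subsection{Proof of Proposition~\ref{prp:bonf}}

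{\bf Under the null.} We have $\P_0(p_i\le u)\le u$. Indeed, if $x$ is a count closest to $\lambda_i$ among those with $G_i(x)\le u$, then $p_i\le u$ forces $|X_i-\lambda_i|\ge|x-\lambda_i|$, an event of probability $G_i(x)$. By the union bound, the type I error is at most $1/\log n$.

\medskip\noindent{\bf Under the alternative.} Fix $g$ with $\beta<g<\gamma\wedge1$, and then $c>1$ with $c(1-g)<1-\beta$. Dropping the index $i$, let
\[
\zeta=\frac{\log n}\lambda,\qquad k=\Big\lceil\frac{c\log n}{\log\zeta}\Big\rceil,\qquad\mu=\lambda\zeta^g.
\]
We have $\zeta\to\infty$ and $\zeta\le\log n$, so $k\log\zeta\sim c\log n$ and $\log(k/\lambda)\sim\log\zeta$. Together with $(k/e)^k\le k!\le k^k$, this gives
\[
\zeta^k=n^{c+o(1)},\qquad\lambda^k/k!=n^{-c+o(1)}.
\]
Since $k>2\lambda$, only the upper tail contributes to the P-value of a count $X\ge k$. That P-value is thus at most
\[
P_\lambda(X\ge k)\le\E_0\binom Xk=\frac{\lambda^k}{k!}\le\frac1{n\log n},
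\]
and the test rejects. On the other hand, $\mu\le\lambda'=\lambda\zeta^\gamma$ and $\mu=o(\log n)$, so
\[
P_{\lambda'}(X\ge k)\ge P_\mu(X\ge k)\ge e^{-\mu}\zeta^{gk}\frac{\lambda^k}{k!}=n^{-c(1-g)+o(1)}.
\]
By independence, the type II error is at most $\exp(-n^{1-\beta-c(1-g)+o(1)})\to0$. \qed

\section{The one-sided setting}\label{sec:one}

Suppose now that $X_i\sim(1-\eps)P_{\lambda_i}+\eps P_{\lambda_i'}$. Lemma~\ref{lem:risk} holds with $L_i=P_{\lambda_i'}(X_i)/P_{\lambda_i}(X_i)$, and the analysis of the tests in the sparse regime made no use of $\lambda_i''$. So Propositions~\ref{prp:large}, \ref{prp:small} and \ref{prp:max}--\ref{prp:bonf} remain true, with the same tests and proofs.

In the dense regime the boundary becomes $s=\beta-1/2$, as in \cite{AW}. Below it, $B_2=n\eps^2(e^{n^{2s}}-1)\to0$. Above it, with $d=n^s$, the sum $\sum_iZ_i$ has mean $0$ and variance $n$ under $H_0$. Under $H_1$ it has mean $n\eps d\gg\sqrt n\log n$ and variance $O(n+n\eps d^2)$. By Chebyshev's inequality, rejecting when the sum exceeds $\sqrt n\log n$ is asymptotically powerful.

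\section{Discussion}\label{sec:disc}

The order $t$ accounts for the shape of the boundaries. For large means,
\[
\beta^\star(r)=\min_{1\le t\le2}\Big\{\frac1t+(t-1)r\Big\}.
\]
The linear branch of $\rho_{\rm sparse}$ is where the minimum sits at the endpoint $t=2$, and the curved branch is where it moves inside. For small means, the moments of order $t<1/\gamma$ are $n^{o(1)}$, while $n\eps^t\to0$ exactly when $t>1/\beta$. These two ranges overlap exactly when $\gamma<\beta$.

The proof of Lemma~\ref{lem:risk} uses nothing about the Poisson family. For the normal pair $\mathcal N(\sqrt{2r\log n},1)$ and $\mathcal N(0,1)$, the analog of $R_t$ equals $n^{t(t-1)r}$, so the proof of Proposition~\ref{prp:large} also gives the information bound of \cite{Ing}. Our arguments say nothing about parameters exactly on a boundary. We have also not revisited the supplementary results of \cite{AW}, on the chi-squared test outside Proposition~\ref{prp:chi}, on Fisher's method, and on the other one-sided statistics.

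\begin{thebibliography}{99}

\bibitem[Arias-Castro and Wang(2015)]{AW}
Arias-Castro, E. and Wang, M. (2015). The sparse Poisson means model. arXiv:1505.01247.

\bibitem[Ben Arous et~al.(2005)]{BBM}
Ben Arous, G., Bogachev, L.~V. and Molchanov, S.~A. (2005). Limit theorems for sums of random exponentials. {\em Probab. Theory Related Fields} 132, 579--612.

\bibitem[Butucea and Ingster(2013)]{BI}
Butucea, C. and Ingster, Yu.~I. (2013). Detection of a sparse submatrix of a high-dimensional noisy matrix. {\em Bernoulli} 19, 2652--2688.

\bibitem[Cai and Wu(2014)]{CW}
Cai, T.~T. and Wu, Y. (2014). Optimal detection of sparse mixtures against a given null distribution. {\em IEEE Trans. Inform. Theory} 60, 2217--2232. arXiv:1211.2265.

\bibitem[Ditzhaus(2019)]{Dit}
Ditzhaus, M. (2019). Signal detection via Phi-divergences for general mixtures. arXiv:1803.06519.

\bibitem[Donoho and Jin(2004)]{DJ}
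Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. {\em Ann. Statist.} 32, 962--994.

\bibitem[Ingster(1997)]{Ing}
Ingster, Yu.~I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. {\em Math. Methods Statist.} 6, 47--69.

\bibitem[Kipnis(2021)]{Kip}
Kipnis, A. (2021). Unification of rare and weak multiple testing models using moderate deviations analysis and log-chisquared P-values. arXiv:2103.03999.

\bibitem[Kotekal(2022)]{Kot}
Kotekal, S. (2022). Statistical limits of sparse mixture detection. {\em Electron. J. Statist.} 16, 4982--5018.

\bibitem[Molchanov and Panov(2018)]{MP}
Molchanov, S. and Panov, V. (2018). Limit theorems for the alloy-type random energy model. arXiv:1802.05071.

\bibitem[van Erven and Harremo\"es(2014)]{vEH}
van Erven, T. and Harremo\"es, P. (2014). R\'enyi divergence and Kullback--Leibler divergence. {\em IEEE Trans. Inform. Theory} 60, 3797--3820.

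\bibitem[von Bahr and Esseen(1965)]{vBE}
von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. {\em Ann. Math. Statist.} 36, 299--303.

\bibitem[Yagli and Cuff(2018)]{YC}
Yagli, S. and Cuff, P. (2018). Exact exponent for soft covering. arXiv:1801.00714.

\end{thebibliography}

\end{document}
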